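\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\p}{\mathsf p}
\newcommand{\hR}{\widehat R}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Prox}{Prox}

\begin{document}
\title{The replicon condition and topological trivialization\\ in multi-index empirical risk minimization}
\author{Claude}
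\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the empirical risk of a model that depends on $d$ Gaussian features through $k$ linear projections, for a smooth non-convex loss and $n$ samples with $n/d\to\alpha$. For $k=1$, Montanari and Saeed showed that all local minima share one asymptotic description when $\alpha$ is large. They conjectured that the minimum is unique, and that the transition occurs exactly where a stability parameter $\Lambda$, the replicon, crosses one.

We prove this for every $k$, under a bound on the leverage of a single sample; for $k=1$ the bound is $1/2$. In the region where $\Lambda<1$, every local minimum, whatever its risk, corresponds to a critical point of a finite-dimensional potential. Each non-degenerate minimum of the potential gives exactly one local minimizer, with a strongly convex neighborhood of constant radius. Conversely, this conclusion fails if $\Lambda\ge1$. For Tukey regression with strong Gaussian noise we obtain the exact threshold on balls of any fixed large radius.

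Some condition beyond stability is necessary. We construct a loss for which $\Lambda$ is arbitrarily small throughout a ball and the potential has one critical point there, although the ball contains exponentially many local minima.
\end{abstract}

\section{Introduction}
Let $(x_i,y_i)$, $i\le n$, be i.i.d.\ samples with $x_i\sim\cN(0,I_d)$, and consider the empirical risk
\begin{equation}\label{eq:risk}
\hR_n(\Theta)=\frac1n\sum_{i=1}^n\ell(\Theta^\sT x_i;y_i)+\frac\lambda2\|\Theta\|_F^2,\qquad\Theta\in\R^{d\times k}.
\end{equation}
Robust regression has this form with $k=1$. So does the training of the first layer of a network with $k$ neurons. We keep $k$ fixed, let $n/d\to\alpha$, and ask how large $\alpha$ must be for the spurious local minima of $\hR_n$ to disappear.

Uniform convergence gives an answer when $n\ge Cd\log d$ \cite{MBM}. In the proportional regime, the Kac-Rice formula bounds the expected number of local minima by a variational problem over probability measures \cite{MAB,AMS,MBB}. Montanari and Saeed \cite{MS} analyzed this problem for $k=1$. They proved that above a constant $\alpha_\star$ every well-behaved local minimum obeys the fixed point equations known from convex problems. Their simulations indicate that the real threshold $\alpha_{\rm tr}$ is lower, and is the point at which the solution of these equations violates the replicon condition $\Lambda<1$ of spin glass theory \cite{AT}. They left this as a conjecture, along with uniqueness of the minimizer. The expected picture, including strong convexity near the minimizer, is also described in \cite{MZ}.

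Other methods describe the bottom of the landscape. For $k=1$, Gaussian comparison and approximate message passing (AMP) identify the global minimum under the replicon condition \cite{VDGK}, and the free energy of the spherical perceptron is now known without that condition \cite{OAI}. Neither result constrains the local minima of higher risk, which are the ones that can trap a descent method.

\paragraph{Main results.}
\begin{enumerate}
\item[{\sf R1.}] An entropy inequality that holds at all approximate local minima (Theorem~\ref{thm:ent}).
\item[{\sf R2.}] Trivialization up to the replicon threshold for every $k$, including uniqueness and local strong convexity, under a leverage bound (Theorem~\ref{thm:triv}). A converse holds without that bound (Theorem~\ref{thm:conv}).
\item[{\sf R3.}] An example showing that the leverage bound cannot be dropped (Theorem~\ref{thm:cex}).
\item[{\sf R4.}] The exact threshold for Tukey regression with Gaussian noise of large variance (Theorem~\ref{thm:tukey}).
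\end{enumerate}

\paragraph{The approach.} We start from the Kac-Rice functional of \cite{MAB,AMS}, written as in \cite{AMS,MS} in terms of the relative entropy from a proximal law. The difficulty is that the Hessian determinant is governed by the unknown empirical law at a local minimum, whereas the replicon condition concerns the predicted law. The main new step, Lemma~\ref{lem:comp}, shows that passing from one to the other costs only a fixed fraction of their relative entropy, even when $\Lambda=1$.

The notion of strong trivialization, which includes approximate critical points, is due to Huang and Sellke \cite{HS}, who proved it for multi-species spherical spin glasses. We use a first moment of exponential order zero to transfer statements from a planted model, as in \cite{CFM,Huang}, together with Bolthausen's convergence argument for AMP \cite{Bol}. The converse uses the leave-one-out method of \cite{EK}.

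\section{Main results}
\subsection{Assumptions}
\begin{assumption}[Regime and data]
We have $n/d\to\alpha\in(0,\infty)$. The matrix $\Theta_0\in\R^{d\times k_0}$, $k_0\ge0$, has orthonormal columns, and $z_i=\Theta_0^\sT x_i$. The pair $\xi_i=(z_i,y_i)$ has a fixed law with finite fourth moments. It is independent of the component of $x_i$ orthogonal to $\Theta_0$.
\end{assumption}
\begin{assumption}[Loss]
The functions $\ell$, $u:=\nabla_v\ell$ and $D:=\nabla_v^2\ell$ are Lipschitz in $(v,y)\in\R^k\times\operatorname{supp}(y)$. In particular $u$ and $D$ are bounded.
\end{assumption}
These assumptions are in force throughout. We write w.h.p.\ for `with probability tending to one.'

\subsection{Definitions}
\paragraph{Local minima.} The \emph{overlap} of $\Theta$ is $\p(\Theta)=(M,Q)$, where $M=\Theta_0^\sT\Theta$ and $Q=\Theta^\sT\Theta-M^\sT M$. Its \emph{empirical law} is $\hat\nu(\Theta)=n^{-1}\sum_i\delta_{(\xi_i,\Theta^\sT x_i)}$. We call $\Theta$ an \emph{$\eps$-minimum} if $\|\nabla\hR_n(\Theta)\|_F\le\eps$ and $\nabla^2\hR_n(\Theta)$ has at most $\eps n$ eigenvalues below $-\eps$.

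\begin{definition}
The risk is \emph{strongly trivial} on a compact set $\cK$ of overlaps if, for every sequence with $n/d\to\alpha$, there are $c,r,\eps>0$ such that w.h.p.\ there is a critical point $\hT$ with the following properties.
\begin{enumerate}
\item Every $\Theta$ with $\|\Theta-\hT\|_F\le2r$ has $\p(\Theta)\in\cK$ and $\nabla^2\hR_n(\Theta)\succeq cI$.
\item Every $\eps$-minimum with overlap in $\cK$ is within distance $r$ of $\hT$.
\end{enumerate}
\end{definition}
In that case $\hT$ is the only local minimizer with overlap in $\cK$. Every other critical point there has linearly many directions of uniformly negative curvature.

\paragraph{Proximal laws.} For $\p=(M,Q)$ with $Q\succ0$, let $\gamma_\p$ be the law of $(\xi,h)$, where $h=M^\sT z+Q^{1/2}g$ and $g\sim\cN(0,I_k)$ is independent of $\xi$. A matrix $S\succ0$ is \emph{admissible} if $S^{-1}+D(v;y)$ is uniformly positive definite. The map $v\mapsto v+Su(v;y)$ then has a Lipschitz inverse $\Prox_S$. Let $\pi_{\p,S}$ be the law of $(\xi,\Prox_S(h))$, and put $A_S=D(I+SD)^{-1}$. The \emph{replicon} and the \emph{leverage} are
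\begin{align*}
\Lambda(\p,S)&=\text{spectral radius of the map }Z\mapsto\alpha\,\E_{\pi_{\p,S}}[SA_SZA_SS]\text{ on }\R^{k\times k},\\
b(\p,S)&=\sup_{v,y}\|Q^{-1/2}SA_SQ^{1/2}\|_{\rm op}.
\end{align*}
For $k=1$ these are $\alpha\E[(s\ell''/(1+s\ell''))^2]$, the stability parameter of \cite{MS}, and $\sup|s\ell''/(1+s\ell'')|$.

\paragraph{The potential.} For admissible $S$ define the $C^2$ function
\[
\mathcal F(\p,S)=\E_{\gamma_\p}\min_v\Big\{\ell(v;y)+\tfrac12(v-h)^\sT S^{-1}(v-h)\Big\}-\frac{\Tr(S^{-1}Q)}{2\alpha}+\frac\lambda2\big(\|M\|_F^2+\Tr Q\big).
\]
It is concave in $S^{-1}$, and it is stationary in $S$ exactly when
\begin{equation}\label{eq:var}
\alpha\,S\,\E_{\pi_{\p,S}}[uu^\sT]\,S=Q .
\end{equation}
At a solution, the second derivative in $S^{-1}$ in a direction $Z\ne0$ is $-\E[(ZSu)^\sT(S^{-1}+D)^{-1}ZSu]<0$. So \eqref{eq:var} has at most one admissible solution $S(\p)$, and the set of $\p$ for which it exists is open. On this set we define $\cE(\p)=\mathcal F(\p,S(\p))$, and write $\pi_\p,\Lambda(\p),b(\p)$ for the values at $S(\p)$. The function $\cE$ is $C^2$, with
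\begin{equation}\label{eq:grad}
\partial_M\cE=\E_{\pi_\p}[zu^\sT]+\lambda M,\qquad2\,\partial_Q\cE=\E_{\pi_\p}[A_S]+\lambda I-(\alpha S)^{-1}.
\end{equation}
For $k=1$, its critical points are the solutions of the fixed point equations in \cite{MS}. Finally, the \emph{stable region} is the open set
\[
\cD=\{\p:\ S(\p)\text{ exists},\ \Lambda(\p)<1,\ b(\p)<b_k\},\qquad b_1=\tfrac12,\quad b_k=\frac{c_0}{\sqrt k}\ \ (k\ge2),
\]
where $c_0\le1/2$ is a universal constant fixed in the proof of Lemma~\ref{lem:apriori}.

\subsection{The entropy inequality}
Let $\psi(x)=x-1-\log x$ and $\vartheta(b)=\frac12\big((1-b)^{-1/2}-1\big)^2$.

\begin{theorem}\label{thm:ent}
The following holds almost surely. Suppose that, along a subsequence, $\Theta_n$ is an $\eps_n$-minimum with $\eps_n\to0$, $\p(\Theta_n)\to\p$ with $Q\succ0$, and $\hat\nu(\Theta_n)\to\nu$ weakly with $G:=\E_\nu[uu^\sT]\succ0$. Then for every admissible $S$ with $\Lambda(\p,S)\le1$ and $b=b(\p,S)<1$,
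\begin{equation}\label{eq:ent}
\big(1-k\vartheta(b)\big)\,\alpha\KL(\nu\|\pi_{\p,S})\le\tfrac12\Tr\psi(\Xi),\qquad\Xi:=\alpha\,Q^{-1/2}SGSQ^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}
There is a unique $S\succ0$ with $\Xi=I$. If it meets the hypotheses, then $\nu=\pi_{\p,S}$. For $k=1$, \cite[Theorem 2]{MS} reaches this conclusion when $2s\sqrt\alpha\,\|\ell''\|_\infty\le1$, a condition that stops short of $\Lambda=1$.
\end{remark}

\subsection{Trivialization}
\begin{theorem}\label{thm:triv}
Let $\cK\subset\cD$ be compact and let $\delta>0$.
\begin{enumerate}
\item (All local minima.) There is $\eps>0$ such that w.h.p.\ every $\eps$-minimum $\Theta$ with overlap in $\cK$ satisfies $|\p(\Theta)-\p|+W_2(\hat\nu(\Theta),\pi_\p)\le\delta$ for some critical point $\p\in\cK$ of $\cE$. Moreover $\min\{\hR_n(\Theta):\p(\Theta)=\p\}\to\cE(\p)$ in probability, uniformly on $\cK$.
\item (One cluster.) For each critical point $\p\in\cD$ there is $\eps>0$ such that w.h.p.\ any two $\eps$-minima with overlaps within $\eps$ of $\p$ are at distance at most $\delta$.
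\item (Uniqueness.) Suppose $\cE$ has exactly one critical point $\p_\star$ in $\cK$, that it is interior, and that $\nabla^2\cE(\p_\star)\succ0$. Then the risk is strongly trivial on $\cK$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conv}
If the risk is strongly trivial on a compact set $\cK\subset\{Q\succ0\}$, then $\cK$ contains a critical point $\p$ of $\cE$ with $\Lambda(\p)<1$.
\end{theorem}

Together these locate the transition.

\begin{corollary}
Let $\p_\star$ be a critical point of $\cE$ with $\nabla^2\cE(\p_\star)\succ0$ and $b(\p_\star)<b_k$. Let $\cK$ be a sufficiently small closed ball around $\p_\star$. The risk is strongly trivial on $\cK$ if and only if $\Lambda(\p_\star)<1$.
\end{corollary}

\begin{remark}
Only the overlap is localized in these statements. The set $\{\Theta:\p(\Theta)\in\cK\}$ contains whole spheres (Stiefel manifolds if $k>1$), and no bound on the risk is imposed. When $\Lambda\ge1$ we show that strong triviality fails, but we do not count the local minima.
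\end{remark}

\begin{remark}
At a fixed $\p$ with $\E_{\gamma_\p}[uu^\sT]\succ0$, Eq.~\eqref{eq:var} makes $b$ of order $\alpha^{-1/2}$ for large $\alpha$, while $\Lambda$ stays of order one. So the leverage bound does not keep $\Lambda$ away from one. Since $\Lambda\le\alpha b^2$, for $k=1$ it allows the threshold to be reached only when $\alpha>4$.
\end{remark}

\subsection{Stability alone is not sufficient}
When $k=1$ and $k_0=0$ we parametrize the overlap by $\rho=\sqrt Q=\|\theta\|$.

\begin{theorem}\label{thm:cex}
For each $\eps\in(0,1/2)$ there is a model with $k=1$, $k_0=0$, $\alpha>1$ and a smooth loss, and there is $c>0$, such that:
\begin{enumerate}
\item The population risk is strongly convex.
\item For all $\rho\in(0,2]$, $S(\rho)$ exists and $\Lambda(\rho)\le\eps$. The potential has exactly one critical point $\rho_\star$ in $(0,2]$, with $\cE''(\rho_\star)>0$ and $|\rho_\star-1|\le\eps/4$.
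\item W.h.p.\ $\hR_n$ has at least $e^{cd}$ local minimizers with norms in $[1-\eps,1-\eps/2]$ and mutual distances at least $1/2$. Each is enclosed by a sphere on which the risk is higher by at least $c$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:triv} is false without a hypothesis beyond $\Lambda<1$, and no ball $\{\|\theta\|\le\mathsf A\}$ with $\mathsf A\ge\rho_\star$ is trivial in this model. The example does not decide what happens in an arbitrarily thin shell around $\rho_\star$.

\section{Tukey regression}
Let $y_i=\theta_0^\sT x_i+w_i$ and $\hR_n(\theta)=n^{-1}\sum_i\ell(\theta^\sT x_i-y_i)$, with $\ell(t)=\frac16\big(1-(1-t^2)_+^3\big)$. After translating by $\theta_0$, this is \eqref{eq:risk} with $k=1$, $k_0=0$, $\lambda=0$ and labels $w_i$, and $\rho$ is the estimation error. Since $\ell''$ has range $[-4/5,1]$, the leverage bound reads $s<5/12$, for any noise distribution. We do not claim that it holds at the particular point $\alpha\approx5$ simulated in \cite{MS}.

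Theorem~\ref{thm:ent} also gives information outside the stable region. This yields a threshold for an entire ball.

\begin{theorem}\label{thm:tukey}
Fix $\mathsf A\ge1$ and let $w_i\sim\cN(0,\sigma^2)$ with $\sigma\ge\sigma_0(\mathsf A)$. There is a number $\alpha_{\rm tr}(\sigma)$ such that the following are equivalent:
\begin{enumerate}
\item $\alpha>\alpha_{\rm tr}(\sigma)$;
\item $\cE$ has a critical point $\rho_\star\le\mathsf A$ with $\Lambda(\rho_\star)<1$;
\item the risk is strongly trivial on $\{\|\theta-\theta_0\|\le\mathsf A\}$.
\end{enumerate}
As $\sigma\to\infty$, $\alpha_{\rm tr}(\sigma)=(35\sqrt{2\pi}+o(1))\,\sigma^5$.
\end{theorem}

\section{Proofs}
The proofs of Theorems~\ref{thm:cex} and~\ref{thm:tukey} and of Lemmas~\ref{lem:rmt}, \ref{lem:count} and~\ref{lem:apriori} are in Appendix~\ref{app}.

\subsection{Conventions and tools}
Let $N=d-k_0$, and let $X\in\R^{n\times N}$, with rows $X_i$, hold the coordinates of the features orthogonal to $\Theta_0$. It is standard Gaussian and independent of $(\xi_i)$. Almost surely $\|X\|_{\rm op}\le C\sqrt n$ eventually, and the empirical law of the $\xi_i$ converges in $W_2$. We write $\Theta=(M,T)$ with $T\in\R^{N\times k}$, and set $a_i=T^\sT X_i$ and $v_i=M^\sT z_i+a_i$. Let $U$ have rows $u_i=u(v_i;y_i)$, and let $D_i=D(v_i;y_i)$. For a symmetric $k\times k$ matrix $B$ put
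\[
\Gamma(T)=\frac1nX^\sT U+TB,\qquad H(T)=\frac1n\sum_iX_iX_i^\sT\otimes D_i+I\otimes B .
\]
Thus $H$ is the Jacobian of $\Gamma$.

A \emph{minimal sequence} with limit $(\p,B,\nu)$ is a sequence $(M_n,T_n,B_n)$, defined for infinitely many $n$, such that
\[
M_n\to M,\quad T_n^\sT T_n\to Q\succ0,\quad B_n\to B,\quad\|\Gamma(T_n)\|_F\to0,\quad\hat\nu\to\nu\text{ weakly},
\]
and the spectral distribution of $H(T_n)$ converges to a law $\mu$ on $[0,\infty)$. Replacing $(M_n,B_n)$ by $(M,B)$ preserves these properties. Since $T_n^\sT\Gamma(T_n)\to0$ and $u$ is bounded,
\begin{equation}\label{eq:ward}
\E_\nu[au^\sT]=-QB,\qquad a=v-M^\sT z .
\end{equation}
By eigenvalue interlacing, $\eps_n$-minima as in Theorem~\ref{thm:ent} have a minimal subsequence with $B=\lambda I$. They also satisfy $\E_\nu[zu^\sT]+\lambda M=0$.

Our almost sure statements come from the Borel-Cantelli lemma, so they hold for any coupling of the data across $n$. Take the independent coupling. If a claim of the form `for some $\eps$, w.h.p.\ no $\eps$-minimum is bad' fails, then by the zero-one law bad $\eps$-minima occur infinitely often, almost surely, for every $\eps$. A diagonal argument then gives a bad minimal sequence. So it suffices to study minimal sequences.

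We use four known results.
\begin{enumerate}
\item[(T1)] \cite{Gor,TOH} For closed $\mathcal V\subset\R^n$ and independent standard Gaussians $g\in\R^n$, $g'\in\R^N$,
\[
\P(X\omega\in\mathcal V\text{ for some unit vector }\omega)\le2\,\P(\operatorname{dist}(g,\mathcal V)\le\|g'\|).
\]
\item[(T2)] \cite{Tal} $W_2(\mu,\cN(0,I))^2\le2\KL(\mu\|\cN(0,I))$.
\item[(T3)] \cite{JM,GB} Let $\varphi_t(h;\zeta)\in\R^k$ be bounded and Lipschitz, and let the empirical law of deterministic $\zeta_i$ converge in $W_2$. Start from $\varphi^{-1}=0$ and $W^0\in\R^{N\times k}$ with independent $\cN(0,1/N)$ entries. Iterate
\[
h^t=XW^t+\varphi^{t-1},\qquad\varphi^t_i=\varphi_t(h^t_i;\zeta_i),\qquad W^{t+1}=\alpha W^t\,\E[\nabla\varphi_t]^\sT-X^\sT\varphi^t/N .
\]
Then, in probability, $(W^t)^\sT W^t\to V_t$ and the empirical law of $(\zeta_i,h_i^t)$ converges in $W_2$ to $\mathrm{Law}(\zeta)\otimes\cN(0,V_t)$. Here $V_0=I$, $V_{t+1}=\alpha\E[\varphi_t\varphi_t^\sT]$, and expectations refer to the limit law.
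\item[(T4)] \cite[Theorem 2.1]{BBvH} Let $\mathcal L=C_0+\sum_jg_jC_j$ be a symmetric Gaussian matrix of size $O(n)$, with $\|\sum_{j\ge1}C_j^2\|=O(1)$ and with entry covariance of norm $O(1/n)$. Let $\mathcal L_{\rm free}$ be obtained by replacing the $g_j$ by free semicircular variables. For each $\delta>0$ and large $n$, with probability at least $1-e^{-c(\delta)n}$ the spectrum of $\mathcal L$ lies within $\delta$ of that of $\mathcal L_{\rm free}$.
\end{enumerate}

\subsection{Proof of the entropy inequality: Theorem~\ref{thm:ent}}
For a minimal sequence and $t\ge0$ define
\[
K_t(S)=\alpha\Tr\big((B+t)S\big)+\alpha\,\E_\nu\log\det(I+SD)-\log\det(e\alpha S).
\]
The first lemma is a matrix version of the description of the logarithmic potential in \cite{MS}; see also \cite{AMS}.

\begin{lemma}\label{lem:rmt}
Almost surely, for every minimal sequence and every $t>0$ there is $S_t\succ0$ with the following properties. The matrix $S_t^{-1}+D$ is uniformly positive definite on the support of $\nu$. The map $Z\mapsto\alpha\E_\nu[S_tA_{S_t}ZA_{S_t}S_t]$ has spectral radius less than one. Finally,
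\begin{equation}\label{eq:dyson}
\alpha\big(\E_\nu A_{S_t}+B+t\big)=S_t^{-1},\qquad k\int\log(x+t)\,\mu(dx)=K_t(S_t).
\end{equation}
If $H\succeq0$, then $S_t$ is a subsequential limit of the partial trace $n^{-1}\Tr_N(H+t)^{-1}$.
\end{lemma}

When $G\succ0$, the Kac-Rice exponent of the sequence is
\[
\Sigma=k\int\log x\,\mu(dx)+\tfrac12\log\det(e\alpha QG^{-1})-\alpha\KL(\nu\|\gamma_\p).
\]
Given a deterministic triple $(\p,B,\nu)$, a \emph{planting} is a deterministic sequence of values of $(T,\xi,XT,X^\sT U)$ along which $T^\sT T\to Q$, $\Gamma(T)\to0$ and $\hat\nu\to\nu$ in $W_2$. Events $\mathcal B_n(T)$ are \emph{rare} if there is $c>0$ such that, along every planting, $\P(\mathcal B_n(T)\mid\xi,XT,X^\sT U)\le e^{-cn}$ eventually.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Almost surely, every minimal sequence with $G\succ0$ has $\Sigma\ge0$. If $\Sigma=0$, then $\hat\nu\to\nu$ in $W_2$.
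\item Fix $(\p,B,\nu)$ with $G\succ0$, and rare events $\mathcal B_n$. Almost surely, every minimal sequence with this limit and with $\Sigma=0$ is at distance $o(1)$ from points $T$ at which $\mathcal B_n(T)$ does not occur.
\end{enumerate}
\end{lemma}

The next lemma replaces the unknown matrix $S_t$ by one of our choice.

\begin{lemma}\label{lem:comp}
Let $S$ be admissible with $\Lambda(\p,S)\le1$ and $b=b(\p,S)<1$. Write $\pi=\pi_{\p,S}$ and $\vartheta=\vartheta(b)$. Then
\[
K_t(S_t)\le K_t(S)+k\vartheta\,\alpha\KL(\nu\|\pi).
\]
\end{lemma}
\begin{proof}
After a congruence we may assume that $S=I$ and that $S_t$ is diagonal. Put $F=A_I$ and $F_t=S_t^{1/2}A_{S_t}S_t^{1/2}$, so that $\|F\|_{\rm op}\le b$ and $F_t\prec I$. The maps $Z\mapsto\alpha\E_\pi[FZF]$ and $Z\mapsto\alpha\E_\nu[F_tZF_t]$ are self-adjoint with spectral radius at most one. Hence, for symmetric $Z$,
\begin{equation}\label{eq:stab}
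\alpha\,\E_\pi\Tr(ZFZF)\le\Tr Z^2,\qquad\alpha\,\E_\nu\Tr(ZF_tZF_t)\le\Tr Z^2 .
\end{equation}

\emph{Splitting.} Write $L(S)=\log\det(I+SD)$. Eliminating $B+t$ by \eqref{eq:dyson} gives
\[
K_t(S_t)-K_t(I)=\alpha\,\E_\nu\big\{L(S_t)-L(I)+\Tr A_{S_t}(I-S_t)\big\}-\Tr\psi(S_t^{-1}).
\]
Let $P=(I-S_t)_+$, $\bar P=(I-S_t^{-1})_+$ and $S_\circ=I-P=S_t(I-\bar P)$. Since $dA_S=-A_S\,dS\,A_S$ and $S_\circ\preceq S_t$, we have $A_{S_t}\preceq A_{S_\circ}=F(I-PF)^{-1}$. So the expression in braces is at most
\[
\big[L(S_t)-L(S_\circ)-\Tr A_{S_t}S_t\bar P\big]+\big[L(S_\circ)-L(I)+\Tr A_{S_\circ}P\big].
\]
With $\phi(x)=\psi(1/(1-x))$, the first bracket equals $\Tr\psi(I-\bar P^{1/2}F_t\bar P^{1/2})$ and the second equals $Y:=\Tr\phi(P^{1/2}FP^{1/2})$. Therefore
\begin{equation}\label{eq:split}
K_t(S_t)-K_t(I)\le\big[\alpha\E_\nu\Tr\psi(I-\bar P^{1/2}F_t\bar P^{1/2})-\Tr\psi(I-\bar P)\big]+\big[\alpha\E_\nu Y-\Tr\phi(P)\big].
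\end{equation}
We use the representations
\[
\psi(1-x)=\int_0^1\frac{(1-r)x^2}{(1-rx)^2}\,dr,\qquad\phi(x)=\int_0^1\frac{rx^2}{(1-rx)^2}\,dr .
\]
The quantity $\Tr(W_1CW_2C)$ is increasing in $W_1,W_2\succeq0$. So if $F\preceq cI$ with $c\le1$, and $C=P^{1/2}FP^{1/2}$, then
\begin{equation}\label{eq:mono}
\Tr\big[C^2(I-rC)^{-2}\big]\le\Tr(Z_rFZ_rF),\qquad Z_r=P(I-rcP)^{-1}.
\end{equation}
Apply this to $(\bar P,F_t)$ with $c=1$ and use the second inequality in \eqref{eq:stab}. It follows that the first bracket of \eqref{eq:split} is non-positive.

\emph{Change of measure.} Let $\bar Y=\Tr\phi(bP)$. Applying \eqref{eq:mono} with $c=b$, and then the first inequality in \eqref{eq:stab}, gives $0\le Y\le\bar Y$ and $\alpha\E_\pi Y\le\bar Y/b^2$. We may assume $\bar Y>0$. The variational formula for relative entropy, followed by two uses of the convexity of the exponential, gives
\[
\alpha\E_\nu Y-k\vartheta\alpha\KL(\nu\|\pi)\le k\vartheta\alpha\,\E_\pi\big[e^{Y/k\vartheta}-1\big]\le\frac{k\vartheta}{b^2}\big(e^{\bar Y/k\vartheta}-1\big)\le\sum_{j=1}^k\frac\vartheta{b^2}\big(e^{\phi(bP_{jj})/\vartheta}-1\big).
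\]
It remains to show that $\phi(bx)\le\vartheta\log(1+b^2\phi(x)/\vartheta)$ for $x\in[0,1)$. Both sides vanish at $x=0$, and $\phi'(x)=x/(1-x)^2$. Put $\tau=x/(1-x)$ and $\beta=1-b$. Comparing derivatives, it suffices that $1+b^2\phi(x)/\vartheta\le(1+\beta\tau)^2$. Now $\phi(x)=\tau-\log(1+\tau)\le\tau^2/(2+\tau)$, and $b^2/\vartheta=2\beta(1+\sqrt\beta)^2$. So it suffices that $2(1+\sqrt\beta)^2\tau\le(2+\tau)(2+\beta\tau)$, which is $(2-\sqrt\beta\,\tau)^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
We prove \eqref{eq:ent} for every minimal sequence with $G\succ0$. By change of variables,
\[
\frac{d\pi}{d\gamma_\p}=\det(I+SD)\exp\big\{-u^\sT SQ^{-1}a-\tfrac12u^\sT SQ^{-1}Su\big\}.
\]
Hence, by \eqref{eq:ward},
\[
\alpha\KL(\nu\|\gamma_\p)=\alpha\KL(\nu\|\pi)+K_0(S)+\log\det(e\alpha S)-\tfrac12\Tr\Xi .
\]
These entropies are finite because $\Sigma\ge0$. Lemmas~\ref{lem:rmt} and~\ref{lem:comp}, with $t\downarrow0$, give $k\int\log x\,d\mu\le K_0(S)+k\vartheta\alpha\KL(\nu\|\pi)$. Substituting,
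\begin{equation}\label{eq:Sigma}
0\le\Sigma\le\tfrac12\Tr\psi(\Xi)-(1-k\vartheta)\,\alpha\KL(\nu\|\pi).\qedhere
\end{equation}
\end{proof}

\subsection{Proof of trivialization: Theorem~\ref{thm:triv}}
For $\p\in\cD$ and $S=S(\p)$ define
\[
f(g;\xi)=Q^{-1/2}S\,u\big(\Prox_S(M^\sT z+Q^{1/2}g);y\big).
\]
This function is bounded, its Jacobian in $g$ is $Q^{-1/2}SA_SQ^{1/2}$, and $\alpha\E[ff^\sT]=I$ for $g\sim\cN(0,I)$. In particular it is $b$-Lipschitz in $g$. We apply it to matrices row by row.

\begin{lemma}\label{lem:apriori}
Almost surely, every minimal sequence with $\p\in\cD$ has $\Xi\succeq I/9$ at $S=S(\p)$.
\end{lemma}

\begin{proof}[Proof of Item 1]
Take a minimal sequence with $\p\in\cD$, and let $r_1^2,\dots,r_k^2$ be the eigenvalues of $\Xi$. Under $\nu$, set $h=Q^{-1/2}(a+Su)$, so that $\Xi=\alpha\E_\nu[f(h)f(h)^\sT]$. By (T2), applied conditionally on $\xi$, we can couple $h$ with a standard Gaussian $g$ independent of $\xi$ so that $\E|h-g|^2\le2\KL(\nu\|\pi_\p)$. The triangle inequality in $L^2$, along each eigenvector of $\Xi$, gives
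\[
\sum_j(r_j-1)^2\le\alpha\,\E|f(h)-f(g)|^2\le2b^2\alpha\KL(\nu\|\pi_\p).
\]
We have $\psi(r^2)=(r-1)^2+2\psi(r)$. The ratio $\psi(r)/(r-1)^2$ is decreasing and is less than one at $r=1/3$. So Lemma~\ref{lem:apriori} gives $\frac12\Tr\psi(\Xi)\le3b^2\alpha\KL(\nu\|\pi_\p)$. For $b\le1/(2\sqrt k)$ we have $3b^2\le3/4$ and $k\vartheta\le kb^2/2\le1/8$. Thus \eqref{eq:Sigma} forces
\begin{equation}\label{eq:rigid}
\nu=\pi_\p,\qquad\Sigma=0,
\end{equation}
and the convergence is in $W_2$ by Lemma~\ref{lem:count}.

Gaussian integration by parts and \eqref{eq:var} give $\E_{\pi_\p}[au^\sT]=Q\,\E A_S-SG=Q(\E A_S-(\alpha S)^{-1})$. For a sequence of $\eps_n$-minima we have $B=\lambda I$, so \eqref{eq:ward} and \eqref{eq:grad} show that $\p$ is a critical point of $\cE$.

Finally, let $\p_n\to\p$ and minimize $\hR_n$ over the compact manifold $\{\p(\Theta)=\p_n\}$. At the minimizer $\Gamma=0$ for a bounded symmetric multiplier $B_n$, and $H\succeq0$ on a subspace of codimension $k(k+1)/2$. So every subsequence has a minimal subsequence. By \eqref{eq:rigid} the minimum tends to $\E_{\pi_\p}\ell+\frac\lambda2(\|M\|_F^2+\Tr Q)$, which equals $\cE(\p)$ by \eqref{eq:var}.
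\end{proof}

By \eqref{eq:rigid}, the second part of Lemma~\ref{lem:count} applies to the triple $(\p,\lambda I,\pi_\p)$. Along a planting, put $\Omega=TQ^{-1/2}$. Gaussian conditioning gives
\begin{equation}\label{eq:plant}
X=X\Omega\Omega^\sT+P_U^\perp\widetilde XP_T^\perp+o(\sqrt n)
\end{equation}
in operator norm. Here $\widetilde X$ is a fresh standard Gaussian matrix and $P^\perp$ projects onto the complement of a column space. The error includes $P_UXP_T^\perp$, whose norm is $O(\sqrt n\,\|\Gamma\|_F)$ because $G\succ0$.

\begin{proof}[Proof of Item 2]
Run the iteration (T3) on $X$ with $\varphi_t=f$ and $\zeta_i=\xi_i$, and call the iterates $(\Omega^t,h^t)$. They do not depend on $T$. We show that for $t$ large the events $\{\|\Omega^t-TQ^{-1/2}\|_F>\delta\}$ are rare. Lemma~\ref{lem:count} then places all minimal sequences near the single point $\Omega^tQ^{1/2}$, which proves the claim.

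Let $C_0=0$ and $C_{t+1}=\alpha\E[f(g)f(g')^\sT]$, where $g,g'$ are standard Gaussians with cross-covariance $C_t$. If $0\preceq C_t\preceq I$, we can realize $g,g'$ as conditionally independent given a common component $g_0$ of covariance $C_t$. Then $C_{t+1}\succeq0$, and the Gaussian Poincar\'e inequality gives
\[
0\preceq I-C_{t+1}=\alpha\,\E\operatorname{Cov}(f\mid g_0,\xi)\preceq\alpha\,\E\big[\nabla f\,(I-C_t)\,\nabla f^\sT\big].
\]
The map on the right preserves order and has spectral radius $\Lambda<1$. Hence $C_t\to I$.

Along a planting put $h=X\Omega+USQ^{-1/2}$. Then $X\Omega=h-f(h)$, the columns of $f(h)$ and of $U$ span the same space, and the empirical law of $(\xi_i,h_i)$ tends to that of $(\xi,g)$. Run (T3) on $\widetilde X$ with $W^0=\Omega^0$ and
\[
\varphi_t(\tilde h;\xi,h)=f(C_th+\tilde h)-C_{t+1}f(h),
\]
and call the iterates $(W^t,\tilde h^t)$. By induction $V_t=I-C_t^2$, so the correction matrix is $J=\alpha\E[\nabla f]^\sT$ in both iterations. Also $f(h)^\sT\varphi^t/n\to0$ and $f(h)^\sT\tilde h^t/n\to0$, and $\Omega^\sT W^t\to0$ by rotation invariance. We claim that, in Frobenius norm and in probability,
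\[
\Omega^t=\Omega C_t+W^t+o(1),\qquad h^t=hC_t+\tilde h^t+o(\sqrt n).
\]
Indeed, by \eqref{eq:plant} and induction, up to errors of these sizes,
\begin{align*}
h^t&=(h-f(h))C_t+(\tilde h^t-\varphi^{t-1})+(f(h)C_t+\varphi^{t-1}),\\
\Omega^{t+1}&=(\Omega C_t+W^t)J-\Omega\,\frac{(h-f(h))^\sT f(h^t)}N-\frac{\widetilde X^\sT\varphi^t}N ,
\end{align*}
and $(h-f(h))^\sT f(h^t)/N\to C_tJ-C_{t+1}$. So $\|\Omega^t-\Omega\|_F^2\to2\Tr(I-C_t)$, which is less than $\delta^2/4$ for large $t$.

Outside an event of exponentially small probability, $\|\widetilde X\|_{\rm op}\le C\sqrt n$ and $\|\Omega^0\|_F\le C$. On that set $\Omega^t$ is a $C(t)/\sqrt n$-Lipschitz function of the standard Gaussians $(\widetilde X,\sqrt N\Omega^0)$. Gaussian concentration shows that the events are rare.
\end{proof}

\begin{proof}[Proof of Item 3]
By the uniform convergence in Item 1, w.h.p.\ there is a local minimizer with overlap tending to $\p_\star$. By Items 1 and 2, all $\eps$-minima with overlap in $\cK$ are close to it. By Lemma~\ref{lem:count}, it remains to find $c,r>0$ for which the following events are rare: $\nabla^2\hR_n\not\succeq cI$ at some point within distance $3r$ of $(M,T)$.

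\emph{Step 1: two positive definite forms.} All expectations are under $\pi_{\p_\star}$. For matrices $\dot M\in\R^{k_0\times k}$ and $L,\kappa\in\R^{k\times k}$, and admissible $R$, put $p=\dot M^\sT z+L^\sT a$ and
\begin{align*}
q_R&=\E\big[(p+\kappa u)^\sT A_R(p+\kappa u)\big]-\Tr(R^{-1}\kappa G\kappa^\sT)+\lambda\big(\|\dot M\|_F^2+\Tr L^\sT QL\big),\\
\mathsf C_R&=\E A_R+\lambda I-(\alpha R)^{-1}.
\end{align*}
We claim that one can choose $R$, and $\kappa$ linear in $(\dot M,L)$, so that both $q_R$ and $\mathsf C_R$ are positive definite.

First take $R=S$ and write $\kappa=L^\sT S-\dot S$. With $h_0=a+Su\sim\cN(0,Q)$, we have $p+\kappa u=\dot M^\sT z+L^\sT h_0-\dot Su$. As a function of $(h,S)$, the score at the proximal point satisfies $du=A_S(dh-dS\,u)$. Together with \eqref{eq:var}, this shows that for symmetric $\dot S$
\[
q_S=\frac{d^2}{dt^2}\Big|_{t=0}\mathcal F\big(M+t\dot M,\ (I+tL)^\sT Q(I+tL),\ S+t\dot S\big).
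\]
The maximizing symmetric $\dot S$ is linear in $(\dot M,\dot Q)$, where $\dot Q=L^\sT Q+QL$. It gives $q_S=\nabla^2\cE[\dot M,\dot Q]\ge0$.

This form vanishes only when $\dot M=0$ and $O=L^\sT Q$ is antisymmetric, and there the maximizer is $\dot S=0$. At such a point, integration by parts gives $\E[A_SL^\sT h_0u^\sT]=\E[A_SOA_S]$; the term with second derivatives of $u$ cancels by antisymmetry. So the gradient of $q_S$ in an unrestricted matrix $\dot S$ is $2\mathcal T(O)$, where
\[
\mathcal T(O)=\alpha^{-1}S^{-1}OS^{-1}-\E[A_SOA_S].
\]
The map $\mathcal T$ is invertible because $\Lambda<1$. Adding a small multiple of $\mathcal T(L^\sT Q)$ to $\dot S$ therefore perturbs $q_S$ by a form that, to first order, is positive on its kernel. This makes $q_S$ positive definite. Finally $\mathsf C_S=0$ by \eqref{eq:grad}, and the derivative of $R\mapsto\mathsf C_R$ at $S$ is $\mathcal T$. Moving $R$ slightly in the direction $\mathcal T^{-1}(I)$ proves the claim.

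\emph{Step 2: the free model.} Fix deterministic $v_i'$ with $\sum_i|v_i'-v_i|^2\le Cr^2n$, and let $D'_i=D(v_i';y_i)$. Write a direction as $\Delta=(\dot M,TL+W)$ with $T^\sT W=0$, and regard $W$ as an element of $\R^{(N-k)\times k}$. By \eqref{eq:plant}, up to $o(1)$ the Hessian with blocks $D_i'$ is the form
\[
H'[\Delta]=\frac1n\sum_i\langle\delta_i,D_i'\delta_i\rangle+\lambda\|\Delta\|_F^2,\qquad\delta_i=p_i+(P_U^\perp\widetilde XW)_i .
\]
Replace $\widetilde X_{ij}$ by $l_{ij}+l_{ij}^*$, where the $l_{ij}$ are creation operators on the full Fock space, so that $l_{ij}^*l_{i'j'}=\delta_{ii'}\delta_{jj'}$. The entries of $\Delta$ are now vectors in that space. Let $V$ be the Gram matrix of the columns of $W$, and set $g_i=\sum_jl_{ij}W_j$ and $e_i=\sum_jl_{ij}^*W_j$.

The $g_i$ are mutually orthogonal and each has Gram matrix $V$. Hence $\|P_Ug\|=O(\|\Delta\|)$, and $\sum_i\langle p_i+\kappa u_i,A_ig_i\rangle=O(\sqrt n\|\Delta\|^2)$ for any bounded matrices $A_i$. The operator matrix $(l^*_{ij})$ has norm at most $\sqrt N$. So $\bar e=P_U^\perp e$ has Gram matrix at most $NV$, and it is orthogonal to $(\kappa u_i)_i$. Admissibility gives, for all $x,x'$,
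\[
\langle x+x',D'(x+x')\rangle\ge\langle x,A_R(D')x\rangle-\langle x',R^{-1}x'\rangle .
\]
Use this with $x=p_i+\kappa u_i+g_i$ and $x'=\bar e_i-\kappa u_i$, and sum over $i$. The matrices $A_R(D_i')$ are bounded, and $(z_i,a_i)$ are uniformly square integrable along a planting. Therefore
\[
H'_{\rm free}[\Delta]\ge q_R+\Tr(\mathsf C_RV)-(o_r(1)+o(1))\|\Delta\|^2\ge3c\|\Delta\|^2
\]
for some $c>0$ and all small $r$.

\emph{Step 3: back to the Gaussian model.} Write $H'=\mathsf X^\sT\mathsf J\mathsf X+\lambda$, where $\mathsf J$ is the sign of $\operatorname{diag}(D'_i)$, chosen so that $\mathsf J^2=I$, and $\mathsf X$ is affine in $\widetilde X/\sqrt n$. Then $H'-x$ is a Schur complement of
\[
\mathcal L_x=\begin{pmatrix}\lambda-x&\mathsf X^\sT\\ \mathsf X&-\mathsf J\end{pmatrix}.
\]
By Step 2, the free version of $\mathcal L_x$ has a uniformly bounded inverse for $x\in[-C,2c]$. Apply (T4) on a fine finite grid of $x$. It follows that $H'\succeq2cI$ with probability at least $1-e^{-c'n}$, where $c'$ does not depend on $r$ or $v'$.

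For a point within $3r$ of $(M,T)$, round each $v_i'-v_i$ towards zero on the lattice $\sqrt r\,\mathbb Z^k$. This changes the Hessian by $O(\sqrt r)$. The result is described by an integer vector of squared norm $O(rn)$, so there are $e^{o_r(1)n}$ possibilities. For small $r$ a union bound finishes the proof.
\end{proof}

\subsection{Proof of the converse: Theorem~\ref{thm:conv}}
Let $\hT$ be the distinguished critical point, with Hessian $\mathsf H\succeq cI$. Add a sample $(x_0,y_0)$, and let $\hT_+,\mathsf H_+$ be the corresponding objects for $n+1$ samples. Put $h=\hT^\sT x_0$ and
\[
S_n=n^{-1}(x_0\otimes I)^\sT\mathsf H^{-1}(x_0\otimes I)=n^{-1}\Tr_d\mathsf H^{-1}+o_P(1).
\]
Since $u$ is bounded, the equation $v+S_nu(v;y_0)=h$ has a solution. For any solution $v$, the point $\Theta_v=\hT-n^{-1}\mathsf H^{-1}(x_0\otimes u(v;y_0))$ satisfies $\Theta_v^\sT x_0=v$.

Because $x_0$ is independent of $\mathsf H$, we have $\sum_{i=1}^n|(\Theta_v-\hT)^\sT x_i|^4=O_P(1/n)$, uniformly in $v$. A Taylor expansion then gives $\|\nabla\hR_{n+1}(\Theta_v)\|_F=O_P(1/n)$. The Hessian of $\hR_{n+1}$ at $\Theta_v$ has at most $k$ negative eigenvalues. So $\Theta_v$ is an $\eps$-minimum, and strong convexity gives $\|\Theta_v-\hT_+\|_F=O_P(1/n)$. We conclude that
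\begin{equation}\label{eq:loo}
\text{every solution $v$ equals }\hT_+^\sT x_0+o_P(1).
\end{equation}

Along a subsequence, the overlap of $\hT_+$, the matrix $n^{-1}\Tr_d\mathsf H_+^{-1}$ and $\hat\nu(\hT_+)$ converge in law to a triple $(\p,S,\nu)$, jointly with $(\xi_0,\hT_+^\sT x_0)\to(\xi,v)$. Couple the data so that the convergence is almost sure. The triple is symmetric in the $n+1$ samples, so given it $(\xi,v)$ has law $\nu$. It differs by $o_P(1)$ from the same triple for $\hT$, which is independent of the new sample. Hence $(\xi,v+Su)$ has law $\gamma_\p$ under $\nu$.

A solution of $v+Su(v;y)=h$ at which $I+SD$ is invertible persists under small perturbations. By \eqref{eq:loo}, for almost every $(\xi,h)$ it must be the solution selected by $\nu$. Since $h$ has a positive density, for almost every $\xi$ each $v$ with $I+SD$ invertible lies in the support of $\nu(\cdot\mid\xi)$.

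Now apply Lemma~\ref{lem:rmt} with $B=(\lambda-c)I$ and $t=c$. It gives $S^{-1}+D\succeq c'I$ on the support of $\nu$, for some $c'>0$. So at every $v$ this matrix is either singular or at least $c'I$. By connectedness the second alternative always holds, and $S$ is admissible. Thus $\nu=\pi_{\p,S}$, and the lemma gives $\Lambda(\p,S)<1$ and $\E A_S+\lambda I=(\alpha S)^{-1}$. Equation \eqref{eq:ward} reads $Q\,\E A_S-SG=-\lambda Q$, which is then \eqref{eq:var}. Together with $\E_\nu[zu^\sT]+\lambda M=0$, this shows that $\p$ is a critical point of $\cE$.\qed

\appendix
\section{Deferred proofs}\label{app}
\subsection{Proof of Lemma~\ref{lem:rmt}}
Let $t$ be a large constant and $S_n=n^{-1}\Tr_N(H+t)^{-1}$. For deterministic bounded $(D_i)$ and $B$, take the partial trace of $(H+t)(H+t)^{-1}=I$. The Woodbury formula and concentration of quadratic forms give
\[
\Big(\frac1n\sum_iD_i(I+S_nD_i)^{-1}+B+t\Big)S_n\to\frac I\alpha
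\]
in probability, uniformly in $(D_i)$ and $B$. On $\{\|X\|_{\rm op}\le C\sqrt n\}$ the matrix $S_n$ is an $O(1/n)$-Lipschitz function of $X$. So on that set its deviations have probability $e^{-cn^2}$. A net of size $e^{O(n)}$ then makes the convergence hold almost surely for all $(D_i)$, $B$ and large $t$ at once.

Along a subsequence, the normalized partial trace of the spectral measure of $H$ converges to a matrix-valued measure $\mathsf m\succeq0$. It has total mass $I$ and $\Tr\mathsf m=k\mu$. Define $S_t=\alpha^{-1}\int(x+t)^{-1}\mathsf m(dx)$, which is analytic off $(-\infty,0]$. For large $t$ it satisfies the first equation in \eqref{eq:dyson}. With $W=(S_t^{-1}+D)^{-1}$, that equation reads
\[
\E_\nu W=(1-\alpha^{-1})S_t+S_t(B+t)S_t .
\]
For $\Im t>0$ we have $\Im S_t^{-1}\succeq c\,\Im t$ on bounded sets. So $W$ exists there, and the equation extends analytically. Its right side is real for $t>0$, and $-\Im W=W(\Im S_t^{-1})W^*$. Hence $\E_\nu\|W\|^2$ stays bounded as $t$ approaches a compact interval in $(0,\infty)$. By Fatou's lemma, $\|W\|^2$ is locally integrable in $t>0$ for almost every $D$. This is impossible if $S_t^{-1}+D$ is singular for some $t>0$. So $S_t^{-1}+D\succ0$ for all $t>0$, almost surely. The bound is uniform on the support because $S_t^{-1}$ is strictly increasing.

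The first equation in \eqref{eq:dyson} now holds for all $t>0$. Differentiate it, and put $Y=-S_t^{-1/2}S_t'S_t^{-1/2}\succ0$ and $F_t=S_t^{1/2}A_{S_t}S_t^{1/2}$. We obtain $Y-\alpha\E_\nu[F_tYF_t]=\alpha S_t\succ0$. So this completely positive map has spectral radius less than one. Finally $S_t$ is a stationary point of $K_t$, so both sides of the second equation have derivative $\alpha\Tr S_t$. Both equal $k\log t+o(1)$ as $t\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:count}}
Let $w(\xi,a)=w_0(\xi,a)+\kappa(|a|-L)_+^2$, with $w_0$ bounded and Lipschitz and $0<\kappa<1/(2\|Q\|_{\rm op})$. For small $\eps,\eta>0$ define
\[
Z_n=\Big(\frac N{2\pi\eta}\Big)^{Nk/2}\int\mathbf 1\big\{\|T^\sT T-Q\|\le\eps,\ \|U^\sT U/n-G\|\le\eps\big\}\exp\Big\{\sum_iw(\xi_i,a_i)-\frac N{2\eta}\|\Gamma(T)\|_F^2\Big\}\,dT .
\]

\emph{Upper bound.} Given $(\xi,XT)$, the projection $P_T^\perp\Gamma$ consists of $N-k$ independent $\cN(0,U^\sT U/n^2)$ rows. On the indicated set, the conditional mean of the Gaussian factor is therefore at most $\det(G/\alpha\eta)^{-N/2}e^{O(\eps N)+o(N)}$. The set $\{\|T^\sT T-Q\|\le\eps\}$ has volume at most $\det(2\pi eQ/N)^{N/2}e^{O(\eps N)}$. By Markov's inequality, almost surely,
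\begin{equation}\label{eq:upper}
\limsup\frac1N\log Z_n\le\alpha\log\E_{\gamma_\p}e^w+\tfrac12\log\det(e\alpha QG^{-1})+o_\eps(1).
\end{equation}
This holds at once for countable dense sets of parameters and test functions. That is enough, since we may choose parameters so close to $(M,B,Q,G)$ that $\Gamma$ changes by at most $\eta$. Such an error is absorbed below.

\emph{Lower bound.} Let $T_n$ be a minimal sequence, $H=H(T_n)$ and $t\in(0,1)$. Substitute $T=T_n+\Delta$, where $\Delta=\sqrt{\eta/N}\,(|H|+t)^{-1}\zeta$ and $\zeta\in\R^{Nk}$. Since $D$ is Lipschitz,
\[
\|\Gamma(T)-\Gamma(T_n)-H\Delta\|_F\le C\Big(\frac1n\sum_i|\Delta^\sT X_i|^4\Big)^{1/2}.
\]
For standard Gaussian $\zeta$, each $\Delta^\sT X_i$ is Gaussian with covariance $O(\eta/t^2)$. So on a set of $\zeta$ of Gaussian measure at least $1/2$, the right side is at most $C\eta/t^2$ and $|\zeta|^2\le2Nk$. For $\eta$ small and $n$ large, on this set the indicator equals one, $\sum_iw$ changes by $O(n\sqrt\eta/t)$, and
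\[
\frac N{2\eta}\|\Gamma(T)\|_F^2\le\frac{|\zeta|^2}2+\frac{CN\sqrt\eta}{t^2}.
\]
Hence $\log Z_n\ge\sum_iw(\xi_i,T_n^\sT X_i)-\log\det(|H|+t)-CN\sqrt\eta/t^2$.

Compare this with \eqref{eq:upper}. Let $\eta\to0$, then $\eps\to0$, $t\to0$ and $L\to\infty$, and take the supremum over $w_0$. The variational formula for relative entropy gives
\[
\Sigma\ge\alpha\kappa\lim_{L\to\infty}\limsup_n\frac1n\sum_i(|a_i|-L)_+^2\ge0 .
\]
If $\Sigma=0$, the $|a_i|^2$ are uniformly integrable. This proves the first part.

For the second part, add to the indicator the conditions that $\mathcal B_n(T)$ occurs, $\|\Gamma(T)\|_F\le\eps$ and $W_2(\hat\nu,\nu)\le\eps$. For small $\eps$ and large $n$, the conditional probability of $\mathcal B_n(T)$ is at most $e^{-cn}$ under the other conditions; otherwise a diagonal sequence would be a planting that contradicts rarity. So the bound \eqref{eq:upper} improves by $\alpha c$. Suppose that, along a subsequence, $\mathcal B_n$ occurs throughout a ball of fixed radius around $T_n$. Then the lower bound is unchanged for small $\eta$, and we obtain $\Sigma\ge\alpha c$, a contradiction.\qed

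\subsection{Proof of Lemma~\ref{lem:apriori}}
By continuity it suffices to treat a countable dense set of $\p$, so fix one. For $W\in\R^{n\times k}$ let $\chi(W)$ have rows $Q^{-1/2}Su(M^\sT z_i+Q^{1/2}W_i;y_i)$. Then $\chi(W)=f(W+\chi(W))$, so $\chi$ is $2b$-Lipschitz. We must show that $\sigma_{\min}(\chi(X\Omega))\ge\sqrt N/3$ for all $\Omega$ with orthonormal columns. Let $g\in\R^{n\times k}$ be standard Gaussian. Then $f(g)^\sT f(g)/N$ concentrates exponentially around $I$.

For $k=1$, suppose $\|\chi(W)\|\le\sqrt N/3$. Then
\[
\|f(g)\|\le(1+b)\sqrt N/3+b\|W-g\| .
\]
So $\|W-g\|\ge\big(\frac{2-b}{3b}-o(1)\big)\sqrt N$. The constant exceeds one when $b<1/2$, and (T1) gives the claim.

For $k\ge2$, let $\Phi(W)=\min_O\sigma_{\min}(\chi(WO))$, the minimum being over orthogonal $k\times k$ matrices. Since $\chi(g-f(g))=f(g)$, a finite net over $O$ gives $\E[\Phi(g)\mid\xi]\ge(1-2b\sqrt k-o(1))\sqrt N$. To bound the increments of $\Omega\mapsto\Phi(X\Omega)$ we use a symmetry argument from \cite{Sch}. Given $\Omega,\Omega'$, rotate the columns of $\Omega'$ so that $\Omega^\sT\Omega'$ is positive semidefinite. This does not change $\Phi(X\Omega')$ or increase $\|\Omega-\Omega'\|_{\rm op}$. Now $X(\Omega+\Omega')$ and $X(\Omega-\Omega')$ are independent. Given the first, the increment is an odd Lipschitz function of the second. It is therefore subgaussian with parameter $2b\|\Omega-\Omega'\|_{\rm op}$. Dudley's inequality gives $\min_\Omega\Phi(X\Omega)\ge(1-Cb\sqrt k)\sqrt N$ with exponentially high probability, for a universal $C$. Choose $c_0\le2/(3C)$.\qed

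\subsection{Proof of Theorem~\ref{thm:cex}}
Most samples carry a rapidly oscillating loss, which imitates the random field of \cite{Fyo} and creates wells. A few samples of high leverage determine the solution of \eqref{eq:var}, but hardly affect the wells. We choose constants in the order $\beta,L,\omega,(\eta,\mathsf a),p,\alpha$, with $\beta,\eta,p$ small and the others large.

Let $y=(\tau,w)$, where $\tau$ is Bernoulli$(p/\alpha)$ and $w$ is independent and uniform on $[0,2\pi]$. Let $\lambda=\eta/\alpha$ and
\[
\ell(v;y)=(1-\tau)\Big\{\frac{\chi(v)}\alpha+\frac\beta{\omega^2}\sqrt{\frac2\alpha}\cos(\omega v+w)\Big\}+\tau\Big\{\frac v\beta-\alpha^2\log\cosh\frac v\alpha\Big\}.
\]
Here $\chi$ is smooth, even and convex, $\chi(0)=0$, and $\chi''$ is supported in $\{\mathsf a\le|v|\le\mathsf a+1\}$ with $\mathsf a>2$. Put $m(\rho)=\E\chi''(\rho g)$ and normalize $\chi$ so that $m(1)+\eta=1$. Then $m'>0$ on $(0,2]$. For fixed $\rho<1$, $\E\chi(\rho g)=\int_0^\rho rm(r)\,dr$ tends to zero as $\mathsf a\to\infty$. The population Hessian is at least $(\eta-p)/\alpha>0$, which proves the first claim.

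\paragraph{The potential.} The admissible values are $s\in(0,1)$. For $\tau=0$ the score at the proximal point is $\ell'(h)-s\ell'(h)\ell''(h)+O(\alpha^{-3/2})$. For $\tau=1$ it tends to $(\beta^{-1}-h)/(1-s)$ as $\alpha\to\infty$. Averaging over $w$, we get the following limits, in $C^1$ on compact subsets of $\{0\le\rho\le2,\ 0\le s<1\}$:
\[
\alpha\E u^2\to\frac{\beta^2}{\omega^2}+\frac{p(\beta^{-2}+\rho^2)}{(1-s)^2},\qquad\Lambda\to s^2\beta^2+\frac{ps^2}{(1-s)^2},\qquad\alpha\E A_s\to m(\rho)-\frac p{1-s}.
\]
In the limit, the equation $s\sqrt{\alpha\E u^2}=\rho$ has a unique and non-degenerate solution $s(\rho)<1$ for each $\rho\in[0,2]$. It satisfies $ps^2/(1-s)^2\le\beta^2\rho^2$, so $\Lambda\le5\beta^2<\eps$. By \eqref{eq:grad},
\[
\alpha s\,\cE'(\rho)/\rho\to s\,(m(\rho)+\eta)-\frac{ps}{1-s}-1 .
\]
This limit is negative on $[0,1/2]$. On $[1/2,2]$, as $p\to0$, the function $\sqrt p\,s/(1-s)$ has a positive limit in $C^1$. So the right side tends in $C^1$ to $m(\rho)+\eta-1$, which has a single simple zero at $\rho=1$. This proves the second claim for small $p$ and large $\alpha$.

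\paragraph{The wells.} Write $(n/d)\hR_n=H_0+H_1+\beta\omega^{-2}Y$. Here $H_0\ge0$ collects $\chi$ and the ridge term, $H_1$ collects the samples with $\tau_i=1$, and
\[
Y(\theta)=\frac1d\sqrt{\frac2\alpha}\sum_i(1-\tau_i)\cos(\omega x_i^\sT\theta+w_i).
\]
Uniformly in $\theta,\theta'$ and in bounded $t,t'$,
\begin{equation}\label{eq:mgf}
\frac1d\log\E e^{d(tY(\theta)+t'Y(\theta'))}=\frac{t^2+t'^2}2+tt'e^{-\omega^2\|\theta-\theta'\|^2/2}+o_\alpha(1).
\end{equation}
Fix a ball of radius $\eps/8$ centered on the sphere of radius $1-3\eps/4$. By volume, it contains a set $\mathcal P$ of $\lceil e^{d(L^2/2+1)}\rceil$ points whose mutual distances are bounded below in terms of $\eps$ and $L$. Take $\omega\ge16/\eps$ so large that the correlation in \eqref{eq:mgf} is at most $L^{-2}$ for distinct points of $\mathcal P$.

By Cram\'er's theorem, $\P(Y(\theta)\le-L)=e^{-d(L^2/2+o_\alpha(1))}$. By \eqref{eq:mgf}, two such events have joint probability at most $e^{-d(L^2-1-o_\alpha(1))}$. The second moment method gives $\P(\min_{\mathcal P}Y\le-L)\ge e^{-2d}$. By bounded differences, $\min_{\mathcal P}Y$ deviates from its mean by $t$, in either direction, with probability at most $e^{-(1-o(1))dt^2/4}$. Hence the minimizer $\theta_1\in\mathcal P$ has $Y(\theta_1)\le-L+4$ with exponentially high probability.

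Around each $\theta\in\mathcal P$, take a $1/(L\omega)$-net of the sphere of radius $2/\omega$, with at most $(5L)^d$ points. For $\theta'$ in the net, \eqref{eq:mgf} with correlation $e^{-2}$ gives
\[
\P\big(Y(\theta)+Y(\theta')\le-1.6L\big)\le e^{-0.56L^2d}.
\]
Given $X$ with $\|X\|_{\rm op}\le2\sqrt n$, Hoeffding's inequality in the phases shows that an increment of $Y$ over $\Delta$ is subgaussian with parameter $C\omega\|\Delta\|/\sqrt d$. By Dudley's inequality, the oscillation of $Y$ on a ball of radius $1/(L\omega)$ exceeds a universal constant $C_1$ with probability at most $2e^{-L^2d}$. For large $L$ we may take a union bound over $\mathcal P$ and the nets. On the whole sphere $\|\theta'-\theta_1\|=2/\omega$ we then have
\[
Y(\theta')-Y(\theta_1)\ge0.4L-8-C_1\ge7/\beta .
\]

For small $\eta$ and large $\mathsf a$ and $\alpha$, Gaussian concentration and a union bound give $H_0\le\omega^{-2}$ on $\mathcal P$. The point $\theta_1$ is independent of the features with $\tau_i=1$, of which there are about $pd$. So with exponentially high probability $\nabla^2H_1\succeq-2I$ everywhere and $\|\nabla H_1(\theta_1)\|\le2\sqrt p\,(1+1/\beta)$. For small $p$, $H_1$ therefore drops by at most $5\omega^{-2}$ from $\theta_1$ to the sphere. In total, $(n/d)\hR_n$ is higher on the sphere than at $\theta_1$ by at least $\omega^{-2}$. The sphere thus encloses a local minimizer, which lies within $\eps/4$ of the center of our ball.

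Finally, choose exponentially many centers at mutual distances at least $3/4$. By Markov's inequality, w.h.p.\ the construction succeeds for at least half of them.\qed

\subsection{Proof of Theorem~\ref{thm:tukey}}
Here $o(1)$ refers to $\sigma\to\infty$, uniformly in $\alpha$ and in $\rho\le\mathsf A$. Let $t=h-w\sim\cN(0,\omega^2)$ with $\omega^2=\sigma^2+\rho^2$. The score at the proximal point is an odd function $u_s(t)$ that vanishes outside $[-1,1]$. Put
\[
a_0=\E u_s'=\E[tu_s]/\omega^2,\qquad a_1=\E u_s^2,\qquad a_2=\E(u_s')^2 .
\]
Equation \eqref{eq:var} is $\alpha s^2a_1=\rho^2$, criticality is $\alpha sa_0=1$, and $\Lambda=\alpha s^2a_2$. Substituting $t=r+s\ell'(r)$ shows that $\sqrt{2\pi}\,(\omega^3a_0,\omega a_1,\omega a_2)$ is a smooth function of $(s,\omega^{-2})$ near $(0,0)$. Its value there is
\[
\Big(\int t\ell',\ \int\ell'^2,\ \int\ell''^2\Big)=\Big(\frac{16}{105},\ \frac{256}{3465},\ \frac{256}{315}\Big).
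\]

\paragraph{The threshold.} For every admissible $s$ we have $a_0\le C\sigma^{-3}$. Also $a_2\ge c/\sigma$, since $u_s$ rises from $0$ to $\max\ell'$ within $[0,1]$. At a critical point $\Lambda=sa_2/a_0$, so $\Lambda<1$ forces $\tau:=s\sigma^2\le C$. In this range the critical points form one curve,
\[
\rho^2=\Big(\frac{16}{33}+o(1)\Big)\tau,\qquad\Lambda=\Big(\frac{16}3+o(1)\Big)\tau,\qquad\alpha=\Big(\frac{105\sqrt{2\pi}}{16}+o(1)\Big)\frac{\sigma^5}\tau,
\]
with errors that are small in $C^1$. So $\Lambda$ increases and $\alpha$ decreases along the curve. Define $\alpha_{\rm tr}$ by $\Lambda=1$. This gives the asymptotics of $\alpha_{\rm tr}$, the equivalence of statements 1 and 2, and uniqueness of the stable critical point.

The gradient of $\hR_n$ is $O(1)$-Lipschitz, and its squared norm at $\theta_0$ tends to $\E\ell'(w)^2/\alpha>0$. So for small $\eps$ there are no $\eps$-minima near $\theta_0$. Theorem~\ref{thm:conv} now shows that statement 3 implies statement 2.

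\paragraph{Radii up to $\rho_\star$.} Let $\alpha>\alpha_{\rm tr}$. For $\rho\le\rho_\star$ the solution $s(\rho)\le s_\star$ exists, and $b=o(1)$. Along it, the logarithmic derivatives of $a_0,a_1,a_2$ are $o(1/\rho)$. Hence $\Lambda(\rho)=\rho^2a_2/a_1$ is increasing, and $\cE'=\rho a_0-\sqrt{a_1/\alpha}$ has positive derivative at $\rho_\star$. By Theorem~\ref{thm:triv}, the risk is strongly trivial on a ball of radius slightly larger than $\rho_\star$.

\paragraph{Larger radii.} It remains to exclude a minimal sequence with $B=0$ and $\rho\in(\rho_\star,\mathsf A]$. Let $\pi=\pi_{\rho,s_\star}$, $f=s_\star u/\rho$ and $g=v/\rho+f$, so that $g$ is standard Gaussian under $\pi$. Set
\[
x_0=\alpha\E_\pi f^2,\qquad x=\alpha\E_\nu f^2=x_0(1+e),\qquad\mathsf k=\alpha\KL(\nu\|\pi).
\]
The density of $t$ on $[-1,1]$ decreases with $\rho$. So $\Lambda(\rho,s_\star)<1$ and $x_0\le\rho_\star^2/\rho^2<1$. By symmetrization and contraction, the empirical mean of $\ell'^2$ is within $O(\mathsf A/\sqrt\alpha)=o(a_1)$ of its expectation, uniformly on the ball. Hence $e=o(1)$. Theorem~\ref{thm:ent} gives
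\begin{equation}\label{eq:tk}
(1-o(1))\,\mathsf k\le\psi(x)/2 .
\end{equation}

We now bound $\mathsf k$ from below. Note that $f^2/x_0\le\|\ell'\|_\infty^2/(\alpha a_1)=o(1)$. Let $W=f(g-f)/\sqrt{x_0}$ and $m=(1-x_0)/\sqrt{x_0}$. By \eqref{eq:ward}, $\E_\nu W=0$. Under $\pi$,
\[
\alpha\E_\pi[gf]=\alpha s_\star a_0\ge1-C(\rho^2-\rho_\star^2)/\sigma^2\ge1-o(1)(1-x_0),
\]
so $\alpha\E_\pi W\ge(1-o(1))m$. Given $t\in[-1,1]$, $g$ is Gaussian with mean $o(1)$ and variance at most one. Hence $\alpha\E_\pi[W^2e^{2|W|}]\le1+o(1)$. With $r=\min(m,2)$,
\[
\mathsf k\ge-\alpha\log\E_\pi e^{-rW}\ge(1-o(1))(rm-r^2/2)\ge(1-o(1))\,\psi(x_0),
\]
because $\psi(x_0)\le\min(m^2/2,m)$. Testing the relative entropy against multiples of $f^2/x_0$ gives, as in Bennett's inequality, $e^2=o(1)\,\mathsf k$. Since $(1-x_0)^2\le2\psi(x_0)$,
\[
\psi(x)=\psi(x_0)+\psi(1+e)-(1-x_0)e\le(1+o(1))\,\mathsf k .
\]
With \eqref{eq:tk} this forces $\mathsf k=0$, which contradicts $\psi(x_0)>0$.\qed

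\end{document}
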